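\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Quantized Circular Dichroism at Arbitrary Drive Strength in Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circular dichroism of a quantum Hall fluid is known to be quantized, in the bulk and on the edge, to second order in the probing field. We show that this restriction can be lifted. When the frequency of a circular drive is swept as $\omega=\beta/t$, the quantized differential integrated rate fixes exactly the ratio of the ground-state survival probabilities for the two orientations. For a circular droplet, this holds for every drive amplitude, sweep rate and particle number, in the presence of interactions, anharmonic confinement and Landau-level mixing. The bulk and edge values are selected by moving the trap. For arbitrary shapes, disordered samples and Chern insulators, the same law holds at every amplitude for the probability that the system survives and exchanges no net quanta with the drive.
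\end{abstract}

\maketitle

\paragraph*{Introduction}

Engineered quantum systems give direct access to the rate at which a drive removes them from their ground state. For circular drives, these rates obey sum rules~\cite{Bennett,Souza} that turn them into topological probes~\cite{Tran2017}. Consider a two-dimensional gas perturbed by
\be
\hat V_\pm(t)=2E\left[\cos(\omega t)\,\hat x\pm\sin(\omega t)\,\hat y\right],
\label{drive}
\ee
and let $\Gamma_\pm(\omega)$ be the resulting depletion rates; we set $\hbar$ and the charge to one. In the bulk of an insulator with Chern number $C$ and area $A$, the differential integrated rate (DIR) satisfies~\cite{Tran2017}
\be
\Delta\Gamma^{\rm int}\equiv\frac12\int_0^\infty(\Gamma_+-\Gamma_-)\,d\omega=CAE^2 .
\label{DIR}
\ee
Tran, Cooper and Goldman analyzed this law for a circular droplet of free fermions filling a Landau level (LL)~\cite{TCG}. They obtained
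\be
\Delta\Gamma^{\rm int}_{\rm bulk}=-\nu AE^2,\qquad
\Delta\Gamma^{\rm int}_{\rm edge}=+\nu AE^2 ,
\label{known}
\ee
with filling factor $\nu=-C=1$, and related each contribution to a quantized Rabi frequency. Their derivation assumes weakly perturbed LLs and times much shorter than a Rabi period.

The bulk law has since been observed~\cite{Asteria}, and extended to correlated states~\cite{Repellin,GoldmanOzawa} and to elliptic and metric drives~\cite{Mera,Nardin}. The edge law has been derived from chiral Luttinger-liquid theory for fractional droplets of any shape~\cite{Unal}, and tested on large Chern flakes~\cite{Narula}. These are all statements about the second order in the drive. The restriction matters in practice: the experiment of Ref.~\cite{Asteria} was driven beyond linear response to gain signal, and the rates were inferred from a fit. In a large droplet, the edge Rabi frequency grows with the radius, so that the perturbative window closes as the size increases.

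In this work we obtain quantization laws that involve no expansion in the drive. The frequency integral in Eq.~\eqref{DIR} is carried out by a single sweep,
\be
\omega(t)=\beta/t,\qquad 2E(t)=\kappa\,\omega(t),
\label{sweep}
\ee
where $\beta>0$ is dimensionless and $\kappa$ is the constant amplitude of the vector potential. Let $P_\pm$ be the probabilities that the system is still in its ground state after the sweep. For a weak drive and a slow sweep, $-\ln P_\pm=\int\Gamma_\pm\,dt$ with $dt=\beta\,|d\omega|/\omega^2$, so that
\be
\mathcal D\equiv\frac{2}{\beta\kappa^2}\ln\frac{P_-}{P_+}
\label{Ddef}
\ee
reduces to $\Delta\Gamma^{\rm int}/E^2$. We take Eq.~\eqref{Ddef} as the definition of the DIR at finite amplitude. For circular droplets, we prove that it equals $-\nu A$ in the bulk and $+\nu A$ on the edge for \emph{all} $\kappa$ and $\beta$. Saturation, multiphoton transitions and counter-rotating terms affect $P_+$ and $P_-$, but cancel from their ratio. We then extend the result to systems without rotational symmetry.

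Our method has precedents in the theory of nonadiabatic transitions. For two levels, the sweep~\eqref{sweep} is equivalent to Nikitin's model~\cite{Nikitin}. Reversing a slow two-level passage is known to change the transition probability by a geometric factor~\cite{Berry1990,Joye,Takayoshi}. Closest to our argument are the exact results on multistate Landau-Zener problems~\cite{BE,Ostrovsky,Shytov}, and in particular the constraints that Sinitsyn obtained for matrices $H_0+H_1t+H_2/t$ by continuation to complex time~\cite{Sinitsyn}. For finite matrices, Eq.~\eqref{balance} below is a constraint of that family. The new elements are the exact quantization of the DIR, a derivation valid for unbounded many-body Hamiltonians, and a relation that requires no rotating frame.

\paragraph*{Quantum Hall droplets under a swept circular drive}

We consider $N$ bosons or fermions of mass $M$ in a uniform field $B\mathbf 1_z$, with $B>0$,
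\be
\hat H=\sum_j\left[\frac{\hat{\bm\Pi}_j^2}{2M}+U(\hat{\mathbf r}_j)\right]
+\sum_{j<k}v(|\hat{\mathbf r}_j-\hat{\mathbf r}_k|),
\label{H}
\ee
where $\hat{\bm\Pi}$ is the kinetic momentum in the symmetric gauge. No projection onto a LL is made. We assume that $\hat H$ has a unique ground state $\Psi$, isolated from the rest of the spectrum; the small finite-size gap of the edge is sufficient. Mild regularity conditions on $U$ and $v$ are given in the Appendix. As in Ref.~\cite{TCG}, the area of a droplet at filling $\nu$ is defined through its density,
\be
A=2\pi l_B^2N/\nu,\qquad l_B^2=1/B .
\label{area}
\ee

Each position splits as $\hat{\mathbf r}=\hat{\bm\eta}+\hat{\mathbf R}$. The cyclotron coordinate $\hat{\bm\eta}=l_B^2\,\mathbf 1_z\times\hat{\bm\Pi}$ generates the inter-LL transitions that make up the bulk term in Eq.~\eqref{known}. The guiding center $\hat{\mathbf R}$ generates the intra-LL transitions that make up the edge term. We therefore consider three dipole operators,
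\be
\hat{\mathbf S}^{(-1)}=\sum_j\hat{\bm\eta}_j,\quad
\hat{\mathbf S}^{(0)}=\sum_j\hat{\mathbf r}_j,\quad
\hat{\mathbf S}^{(+1)}=\sum_j\hat{\mathbf R}_j,
\ee
which satisfy $[\hat S^{(\sigma)}_x,\hat S^{(\sigma)}_y]=-i\sigma Nl_B^2$.

Let $\mathbf q=\kappa(\cos\phi,\sin\phi)$ rotate at the frequency $\dot\phi=\pm\omega$. Up to the phase of the carrier, $\dot{\mathbf q}\cdot\hat{\mathbf S}^{(0)}$ is the drive~\eqref{drive} with $2E=\kappa\omega$, and $\sigma=\mp1$ gives its bulk and edge parts. A time-dependent unitary transformation maps $\hat H+\dot{\mathbf q}\cdot\hat{\mathbf S}$, up to a c-number, to
\be
\hat H(\phi)=e^{i\mathbf q\cdot\hat{\mathbf S}}\,\hat H\,e^{-i\mathbf q\cdot\hat{\mathbf S}} .
\label{Hphi}
\ee
We work with this form, whose ground state is $e^{i\mathbf q\cdot\hat{\mathbf S}}\Psi$. Since the commutator of the dipoles is a number, the Berry connection of this state in the $\mathbf q$ plane is exactly $-\langle\hat{\mathbf S}\rangle_\Psi+(\sigma Nl_B^2/2)\,\mathbf 1_z\times\mathbf q$. The Berry phase~\cite{Berry1984} of one counterclockwise turn is thus
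\be
\gamma=\sigma\pi Nl_B^2\kappa^2=\sigma\,\nu A\kappa^2/2 .
\label{gamma}
\ee

The ``$+$'' protocol starts from $\Psi$ and applies $\hat H(\phi_t)$ with
\be
\phi_t=\varphi+\beta\ln t,\qquad 0<t<\infty ,
\ee
where $\varphi$ is the carrier phase. We denote by $P_+$ the final probability of the instantaneous ground state. The ``$-$'' protocol plays the same waveform backwards, which reverses its orientation. It starts from the instantaneous ground state, and $P_-$ is the probability of ending in $\Psi$. We will see that for circular droplets it is equivalent to reverse the orientation alone.

\paragraph*{An exact relation between the two orientations}

The argument applies to any smooth $2\pi$-periodic family $\hat H(\phi)$ with a unique, isolated ground state of energy $E_0(\phi)$. We write
\be
\hat G(\phi)=\hat H(\phi)-E_0(\phi)\ge0 .
\ee
Having fixed a determination of the Berry phase $\gamma$, we choose a periodic ground state $\Phi(\phi)$ with uniform connection, $i\langle\Phi|\partial_\phi\Phi\rangle=\delta\equiv\gamma/2\pi$. We also allow $\Psi$ to be replaced, in both protocols, by any normalized state $\chi$ in the domain of the Hamiltonian.

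We multiply the Hamiltonian by a complex number $z$,
\be
i\partial_t\psi=z\,\hat G(\phi_t)\,\psi,\qquad\psi(0)=\chi,
\label{zeq}
\ee
and define the amplitude
\be
a(z,\varphi)=\lim_{t\to\infty}t^{-i\beta\delta}\langle\Phi(\phi_t)|\psi(t)\rangle .
\label{amp}
\ee
The prefactor removes the Berry phase accumulated at late times. This amplitude has three properties.

(i) It exists and is continuous in $(z,\varphi)$ for ${\rm Im}\,z\le0$, $z\neq0$, and it is analytic in $z$ for ${\rm Im}\,z<0$. This follows from $\hat G\ge0$ and is proved in the Appendix.

(ii) The two protocols correspond to $z=\pm1$:
\be
P_\pm=|a(\pm1,\varphi)|^2 .
\ee
Indeed, let $\hat{\mathcal U}_z$ be the propagator of Eq.~\eqref{zeq}. The operator $\hat{\mathcal U}_{-1}(t_2-s,t_2)$ obeys the Schr\"odinger equation in $s$ with Hamiltonian $+\hat G(\phi_{t_2-s})$. The propagator of the waveform played backwards from $t_2$ to $t_1$ is therefore $\hat{\mathcal U}_{-1}(t_2,t_1)^\dagger$, and its transition amplitude tends to $a(-1,\varphi)^*$, up to a $\varphi$-independent phase.

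(iii) The sweep has no time scale. For $\lambda>0$, the substitution $t'=\lambda t$ turns Eq.~\eqref{zeq} with parameters $(\lambda z,\varphi+\beta\ln\lambda)$ into the same equation with parameters $(z,\varphi)$. Only the prefactor in Eq.~\eqref{amp} changes, and
\be
a(\lambda z,\varphi+\beta\ln\lambda)=\lambda^{i\beta\delta}\,a(z,\varphi).
\label{scaling}
\ee

We now take $-\pi\le\arg z\le0$ and introduce $w=e^{i\varphi}z^{-i\beta}$, which covers the annulus $e^{-\pi\beta}\le|w|\le1$. Two pairs $(z,\varphi)$ give the same $w$ precisely when they are related as in Eq.~\eqref{scaling}, with $\varphi$ taken modulo $2\pi$. Hence $z^{-i\beta\delta}a(z,\varphi)$ is a single-valued function $F(w)$. By (i), $F$ is continuous on the annulus and analytic inside. Setting $z=1$ and $z=e^{-i\pi}$ gives the central relation
\be
\begin{aligned}
a(+1,\varphi)&=F(e^{i\varphi}),\\
a(-1,\varphi)&=e^{\beta\gamma/2}\,F(e^{-\pi\beta}e^{i\varphi}).
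\end{aligned}
\label{central}
\ee
Apart from the factor $e^{\beta\gamma/2}$, the two orientations sample one analytic function on the two rims of an annulus.

Suppose now that the loop is generated by the angular momentum, $\hat H(\phi)=e^{-i\phi\hat L}\hat H(0)e^{i\phi\hat L}$. This is the case for Eq.~\eqref{Hphi} when $U$ is isotropic. Then $\hat L\Psi=L_0\Psi$, and the state $e^{i\mathbf q\cdot\hat{\mathbf S}}\Psi=e^{-i\phi(\hat L-L_0)}\Phi(0)$ has the uniform connection
\be
\delta=\langle\hat L\rangle_\Phi-L_0 .
\label{deltaL}
\ee
If $\chi$ has angular momentum $L_0+m$, changing the carrier phase from $0$ to $\varphi$ multiplies $\psi(t)$ by $e^{-i\varphi(\hat L-L_0-m)}$. Thus $a\propto e^{im\varphi}$, $F(w)$ is a multiple of $w^m$, and Eq.~\eqref{central} becomes
\be
P_-=e^{\beta(\gamma-2\pi m)}\,P_+ .
\label{balance}
\ee
The survival probabilities correspond to $\chi=\Psi$, for which $m=0$. In this product form the identity needs no further condition; logarithms are understood wherever $P_+\ne0$.

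A circular droplet is also invariant under the antiunitary operation $\Theta$ that combines complex conjugation with $y\to-y$. For the three drives, $\Theta\hat G(\phi)\Theta^{-1}=\hat G(\pi-\phi)$. Hence $\Theta$ maps Eq.~\eqref{zeq} at $z=-1$ onto the same equation with $z=1$ and $\beta\to-\beta$. Consequently, $P_-$ can be measured with the same initial state and the same downward sweep as $P_+$, by reversing only the sense of rotation.

\paragraph*{Exact quantization of the DIR in the bulk}

Let $\mathbf d=l_B^2\,\mathbf 1_z\times\mathbf q$. For $\sigma=-1$, the transformation~\eqref{Hphi} amounts to
\be
\hat{\bm\Pi}\to\hat{\bm\Pi}-\mathbf q,\qquad U(\hat{\mathbf r})\to U(\hat{\mathbf r}-\mathbf d).
\ee
The interaction is unchanged, because all positions are shifted equally. Physically, one applies the circular force and lets the trap follow the resulting Hall drift. Combining Eqs.~\eqref{Ddef}, \eqref{gamma} and \eqref{balance} yields
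\be
\mathcal D_{\rm bulk}/A=-\nu\qquad\text{for all }\kappa,\ \beta,\ N .
\label{bulk}
\ee
In a harmonic trap, this can also be deduced from the separation of the center of mass~\cite{Kohn}; see the Appendix. In an anharmonic trap, the cyclotron motion couples to the internal degrees of freedom and the dynamics has no such solution, yet Eq.~\eqref{bulk} remains exact.

If the trap is held fixed ($\sigma=0$), then $\gamma=0$ and
\be
P_+=P_- .
\ee
The cancellation between bulk and edge~\cite{Tran2017,TCG} thus persists at every amplitude. This is so even though the sweep crosses the cyclotron resonance first, and may leave the droplet strongly excited before it reaches the edge modes.

\paragraph*{Exact quantization of the DIR on the boundary}

For $\sigma=+1$, the transformation~\eqref{Hphi} is a magnetic translation. It leaves the kinetic and interaction energies invariant, and its only effect is
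\be
U(\hat{\mathbf r})\to U(\hat{\mathbf r}+\mathbf d).
\ee
The edge drive therefore consists of moving the trap on a circle of radius $d=l_B^2\kappa$. For a flat-bottomed box, this perturbation acts only near the wall. Equation~\eqref{balance} gives $P_-=e^{\pi\beta Nd^2/l_B^2}P_+$, that is,
\be
\mathcal D_{\rm edge}/A=+\nu\qquad\text{for all }\kappa,\ \beta,\ N .
\label{edge}
\ee
No effective edge theory has been used, and no separation between edge and bulk frequencies is needed. The result covers reconstructed edges, multiple edge modes and non-Abelian states.

This law gives an exact meaning to the quantized Rabi frequency of Ref.~\cite{TCG}, which at filling $\nu$ reads $|\Omega_+|^2=2Nl_B^2E^2=\nu AE^2/\pi$. Since $|\dot\omega|=\omega^2/\beta$, Eq.~\eqref{edge} is equivalent to
\be
\ln(P_-/P_+)=2\pi|\Omega_+|^2/|\dot\omega| .
\label{LZ}
\ee
The right-hand side is constant along the sweep, and it is the Landau-Zener exponent of a single transition. It gives the ratio exactly, however many levels take part and however fast the sweep is.

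The individual probabilities are not universal. Consider a two-level model of the edge, with $m=0,1$, in which $\delta$ is the weight of $m=1$ in $\Phi$. For each protocol, the probabilities associated with the two states $\chi$ add up to one. Together with Eq.~\eqref{balance}, this determines
\be
P_\pm=e^{\mp\pi\beta\delta}\,\frac{\sinh[\pi\beta(1-\delta)]}{\sinh\pi\beta},
\ee
which is Nikitin's formula~\cite{Nikitin}. A single harmonic edge mode gives instead $P_\pm=\exp[\mp\pi\beta\delta-\pi\beta\delta\coth\pi\beta]$; see the Appendix. The ratio is $e^{2\pi\beta\delta}$ in both cases.

Equations~\eqref{bulk} and \eqref{edge} involve $\nu$ through the area~\eqref{area}. A quadrupolar drive removes this dependence. Let $\hat H(0)$ be obtained from $\hat H$ by the shear $x\to e^sx$, $y\to e^{-s}y$, applied to the kinetic energy, the trap and the interaction, and let this anisotropy rotate with $\phi_t$. Metric drives have been proposed as linear probes of the Hall viscosity~\cite{Nardin}. Under the shear,
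\be
\hat L\to\hat L\cosh2s+\sinh2s\sum_j(\hat x\hat p_y+\hat y\hat p_x)_j .
\ee
The last sum changes the angular momentum by $\pm2$, so that its average in $\Psi$ vanishes. Equations~\eqref{deltaL} and \eqref{balance} then give, for every $s$,
\be
\ln(P_-/P_+)=4\pi\beta L_0\sinh^2s .
\ee
The integer $L_0$ cannot change under continuous isotropic deformations of $\hat H$ that keep the ground state isolated. It equals $N(N-1)/2\nu$ for droplets connected in this way to a filled lowest LL or to a Laughlin state~\cite{Laughlin}, so that $\nu$ is obtained without reference to an area.

\paragraph*{Arbitrary shapes, disorder and Chern insulators}

Without rotational symmetry, $P_\pm$ depend on the carrier phase, but Eq.~\eqref{central} still holds. We define
\be
P_\pm^{(m)}=\left|\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-im\varphi}\,a(\pm1,\varphi)\right|^2 .
\ee
The carrier phase is conjugate to the number of quanta in the drive~\cite{Shirley,Guerin}. Thus $P^{(m)}_\pm$ is the probability that the system survives \emph{and} that the drive gains $m$ quanta, counted at low frequency in the basis of dressed ground states. By Cauchy's theorem, the Laurent coefficients of $F$ can be computed on either rim of the annulus. Therefore
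\be
P^{(m)}_-=e^{\beta(\gamma-2\pi m)}\,P^{(m)}_+
\label{general}
\ee
for every gapped loop and every $\beta$. This has the form of Crooks' fluctuation relation~\cite{Crooks}, with the Berry phase in the role of the free energy.

We denote by $\mathcal D^{(0)}$ the quantity~\eqref{Ddef} evaluated with $P_\pm^{(0)}$. The Berry phase~\eqref{gamma} was derived without using any symmetry of $U$. Hence, at every amplitude,
\be
\mathcal D^{(0)}_{\rm edge}=-\mathcal D^{(0)}_{\rm bulk}=\nu A
\label{shape}
\ee
for droplets of any shape, with any smooth disorder included in $U$ and moved with it.

Consider next a Chern insulator on a torus of area $A$, possibly interacting and disordered. Its boundary twist is a constant vector potential $\mathbf q_0$, which ranges over a cell of area $(2\pi)^2/A$, and the drive replaces $\mathbf q_0$ by $\mathbf q_0+\mathbf q$. We assume a unique gapped ground state for all twists. Its Berry curvature is periodic and integrates to $2\pi C$ over the cell~\cite{NTW}, so that its mean is $CA/2\pi$. We take $\gamma$ to be the flux through the disk of radius $\kappa$ centered at $\mathbf q_0$. The twist average of $\gamma$ is then $CA\kappa^2/2$, and Eq.~\eqref{general} gives
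\be
\overline{\mathcal D^{(0)}}/A=C\qquad\text{for all }\kappa,\ \beta .
\label{chern}
\ee
Here $A$ is the geometric area. On a torus, $E_0$ may depend on the twist. Its subtraction in $\hat G$ is a term acting on the drive alone, and it is part of the definition of $P_\pm^{(m)}$.

Measuring $P_\pm^{(0)}$ requires a quantized drive or an interferometric measurement of $a(\pm1,\varphi)$. Ordinary survival probabilities are sufficient over a finite range of amplitudes. Suppose that $P_\pm(\varphi)\neq0$ for all $\varphi$ and all amplitudes up to $\kappa$. The function $F$ depends continuously on the amplitude and is a constant of modulus one at zero amplitude. Its winding numbers on both rims therefore remain zero. By the argument principle, $F$ has no zero in the annulus, and $\ln F$ is single valued and analytic. Its mean value is then the same on both rims, so that
\be
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\ln\frac{P_-(\varphi)}{P_+(\varphi)}=\beta\gamma .
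\label{classical}
\ee
Equations~\eqref{shape} and \eqref{chern} thus hold for the phase-averaged $\mathcal D$ of a classical drive, up to the first amplitude at which complete depletion occurs. In particular, they receive no correction at any order in $\kappa$.

\paragraph*{Discussion}

A real sweep covers a finite window $\omega_{\min}<\omega<\omega_{\max}$. We show in the Appendix that this changes each amplitude by at most
\be
\beta\epsilon/\omega_{\max}+\tau\,\omega_{\min},
\label{error}
\ee
where $\epsilon=\max_\phi\|\hat G(\phi)\chi\|$ and $\tau$ is the adiabatic time of Eq.~\eqref{tau}. For the edge drive, $\hat G(\phi)\Psi=\sum_j[U(\hat{\mathbf r}_j+\mathbf d)-U(\hat{\mathbf r}_j)]\Psi$, so that the required $\omega_{\max}$ is set by the trap potential. The bound is absolute, and deeper depletion calls for a wider window. Few-atom Laughlin droplets in rotating traps~\cite{Lunt} are natural candidates. Their edge spectrum is discrete, and the drive can be chosen so that $P_-/P_+$ differs from one by a factor of order unity, with no extrapolation to weak fields.

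Two limitations remain. The derivation uses $\hat G\ge0$, and so it does not extend the finite-temperature result of Ref.~\cite{TCG} beyond second order. Also, without rotational symmetry, the law that holds at every amplitude is Eq.~\eqref{general}; its classical counterpart~\eqref{classical} can fail once a zero of $F$ enters the annulus.

\section*{Appendix: Analyticity and Harmonic Confinement}

\paragraph{Assumptions}
We require that the $\hat H(\phi)$ be self-adjoint and bounded below on a common domain $D$. We also require that $\hat H(\phi)[\hat H(0)+i]^{-1}$ be twice continuously differentiable in norm, and that the lowest eigenvalue be simple and isolated. For Eq.~\eqref{classical}, these conditions must hold jointly in $\phi$ and $\kappa$, and in the twist on a torus.

The smoothness conditions are automatic on a finite lattice. For Eq.~\eqref{H}, we take $U$ to be a confining harmonic term (possibly absent) plus a smooth function that is constant at large distance. This includes finite boxes with arbitrarily steep walls. The interaction may be bounded, or repulsive and locally integrable. Then $\hat H(\phi)-\hat H$ consists of a smooth bounded potential and of terms linear in $\hat{\bm\Pi}$ and, if the harmonic term is present, in $\hat{\mathbf r}$. These are bounded relative to $(\hat H-E_0+1)^{1/2}$ and are smooth in $\mathbf q$, which gives the required properties. For the quadrupolar drive we take $v$ smooth and of finite range. The domain is then that of the quadratic part of $\hat H$, which shears and rotations preserve.

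\paragraph{Finite sweeps}
We use Kato's theorem~\cite{Kato,Pazy} in the following form. Suppose that the operators $\hat K(t)$, for $t$ in a compact interval, generate contraction semigroups and share a domain $D$, and that $\hat K(t)f$ is continuously differentiable for each $f\in D$. Then there is a unique strongly continuous propagator, with $\|\hat{\mathcal U}(t,s)\|\le1$ for $s\le t$. It preserves $D$, it is strongly continuous there in the graph norm, and it satisfies $\partial_t\hat{\mathcal U}=\hat K(t)\hat{\mathcal U}$ and $\partial_s\hat{\mathcal U}=-\hat{\mathcal U}\hat K(s)$ on $D$.

Since $\hat G\ge0$, the theorem applies to $\hat K=-iz\hat G(\phi_t)$ on any interval $[t_1,t_2]$ with $t_1>0$, for ${\rm Im}\,z\le0$ and $z\ne0$. For two sets of parameters, Duhamel's formula reads
\begin{align}
&(\hat{\mathcal U}-\hat{\mathcal U}')(t_2,t_1)\chi\notag\\
&\quad=-i\int_{t_1}^{t_2}\hat{\mathcal U}(t_2,t)\,(z\hat G-z'\hat G')\,\hat{\mathcal U}'(t,t_1)\chi\,dt .
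\end{align}
The vector $\hat{\mathcal U}'(t,t_1)\chi$ is bounded in the graph norm, so that the right-hand side tends to zero as the unprimed parameters approach the primed ones. Since $D$ is dense and $\|\hat{\mathcal U}\|\le1$, the propagator is strongly continuous in $z$, $\varphi$ and $\kappa$. Dividing by $z-z'$ at fixed $\hat G$, and using dominated convergence, shows that it is complex differentiable in $z$. The finite-sweep amplitude
\be
a_{t_1,t_2}=t_2^{-i\beta\delta}\langle\Phi(\phi_{t_2})|\hat{\mathcal U}_z(t_2,t_1)|\chi\rangle
\ee
therefore has the continuity and analyticity stated in (i).

\paragraph{Infinite sweeps}
At the high-frequency end, $\partial_{t_1}\hat{\mathcal U}_z\chi=iz\,\hat{\mathcal U}_z\hat G(\phi_{t_1})\chi$. Hence
\be
|\partial_{t_1}a_{t_1,t_2}|\le|z|\,\epsilon ,
\label{early}
\ee
uniformly in $t_2$.

At the low-frequency end, we write $\partial_\phi\Phi=-i\delta\,\Phi+\hat G\xi$ with $\xi\perp\Phi$. The vector $\xi(\phi)$ exists because of the gap, and it is periodic and continuously differentiable. Setting $\psi(t)=\hat{\mathcal U}_z(t,t_1)\chi$ and using $\hat G\Phi=0$, we find
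\be
\partial_ta_{t_1,t}=\beta t^{-1-i\beta\delta}\langle\xi|\hat G\psi\rangle
=\frac{i\beta}{z}\,t^{-1-i\beta\delta}\langle\xi|\partial_t\psi\rangle .
\ee
We integrate by parts, with $\|\psi\|\le1$ and
\be
\partial_t\big[t^{-1-i\beta\delta}\langle\xi|\big]
=t^{-2-i\beta\delta}\big[\beta\langle\partial_\phi\xi+i\delta\xi|-\langle\xi|\big].
\ee
The remaining integral converges absolutely, which gives
\be
|a_{t_1,\infty}-a_{t_1,t_2}|\le\frac{\beta\tau}{|z|\,t_2},
\label{late}
\ee
uniformly in $t_1$, where
\be
\tau=2\max_\phi\|\xi\|+\beta\max_\phi\|\partial_\phi\xi+i\delta\xi\| .
\label{tau}
\ee

By Eqs.~\eqref{early} and \eqref{late}, $a_{t_1,t_2}$ converges as $t_1\to0$ and $t_2\to\infty$. The convergence is uniform in $\varphi$, in $\kappa$ over bounded intervals, and in $z$ over compact subsets of $\{{\rm Im}\,z\le0,\ z\neq0\}$. Continuity and analyticity pass to the limit, which proves (i). Setting $|z|=1$, $t_1=\beta/\omega_{\max}$ and $t_2=\beta/\omega_{\min}$ gives Eq.~\eqref{error}.

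\paragraph{Direct solution in a harmonic trap}
For isotropic harmonic confinement, the three dipolar drives act only on the center of mass, which provides an independent check. The center of mass has two modes, whose quanta carry angular momenta $+1$ and $-1$. The state $\Phi$ is a coherent state of these modes, with amplitudes $\alpha_1$ and $\alpha_2$, so that $\delta=|\alpha_1|^2-|\alpha_2|^2$ by Eq.~\eqref{deltaL}.

For $\phi_t=\pm\beta\ln t$, the first mode, of frequency $\omega_1$, remains in a coherent state. Its amplitude obeys
\be
i\dot u=\omega_1\left(u-\alpha_1t^{\mp i\beta}\right),\qquad u(0)=0 .
\ee
Its final distance from the instantaneous ground state satisfies
\begin{align}
\left|u-\alpha_1t^{\mp i\beta}\right|^2
&\to\left|\alpha_1\omega_1\int_0^\infty e^{(i\omega_1-0^+)t}\,t^{\mp i\beta}dt\right|^2\notag\\
&=|\alpha_1|^2\,\frac{\pi\beta\,e^{\pm\pi\beta}}{\sinh\pi\beta}.
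\end{align}
The second mode gives the same expression with $\beta\to-\beta$. The overlap of coherent states then yields
\be
-\ln P_\pm=\frac{\pi\beta}{\sinh\pi\beta}
\left(|\alpha_1|^2e^{\pm\pi\beta}+|\alpha_2|^2e^{\mp\pi\beta}\right).
\ee
Hence $\ln(P_-/P_+)=2\pi\beta\delta=\beta\gamma$, in agreement with Eq.~\eqref{balance}.

\begin{thebibliography}{99}
\bibitem{Bennett} H. S. Bennett and E. A. Stern, Phys. Rev. \textbf{137}, A448 (1965).
\bibitem{Souza} I. Souza and D. Vanderbilt, Phys. Rev. B \textbf{77}, 054438 (2008).
\bibitem{Tran2017} D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller, and N. Goldman, Sci. Adv. \textbf{3}, e1701207 (2017).
\bibitem{TCG} D. T. Tran, N. R. Cooper, and N. Goldman, Phys. Rev. A \textbf{97}, 061602(R) (2018); arXiv:1803.01010.
\bibitem{Asteria} L. Asteria \emph{et al.}, Nat. Phys. \textbf{15}, 449 (2019).
\bibitem{Repellin} C. Repellin and N. Goldman, Phys. Rev. Lett. \textbf{122}, 166801 (2019).
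\bibitem{GoldmanOzawa} N. Goldman and T. Ozawa, arXiv:2403.03340.
\bibitem{Mera} B. Mera, A. Nardin, A. Defossez, B. Bermond, T. Ozawa, and N. Goldman, arXiv:2606.30052.
\bibitem{Nardin} A. Nardin, B. Mera, A. Defossez, B. Bermond, T. Ozawa, and N. Goldman, arXiv:2606.30051.
\bibitem{Unal} F. N. \"Unal, A. Nardin, and N. Goldman, arXiv:2407.04639.
\bibitem{Narula} R. Narula, arXiv:2611.14271.
\bibitem{Nikitin} E. E. Nikitin, Opt. Spectrosc. \textbf{13}, 431 (1962).
\bibitem{Berry1990} M. V. Berry, Proc. R. Soc. A \textbf{430}, 405 (1990).
\bibitem{Joye} A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) \textbf{208}, 299 (1991).
\bibitem{Takayoshi} S. Takayoshi, J. Wu, and T. Oka, SciPost Phys. \textbf{11}, 075 (2021).
\bibitem{BE} S. Brundobler and V. Elser, J. Phys. A \textbf{26}, 1211 (1993).
\bibitem{Ostrovsky} V. N. Ostrovsky, Phys. Rev. A \textbf{68}, 012710 (2003).
\bibitem{Shytov} A. V. Shytov, Phys. Rev. A \textbf{70}, 052708 (2004).
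\bibitem{Sinitsyn} N. A. Sinitsyn, Phys. Rev. A \textbf{90}, 062509 (2014).
\bibitem{Berry1984} M. V. Berry, Proc. R. Soc. A \textbf{392}, 45 (1984).
\bibitem{Kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. \textbf{50}, 1395 (1983).
\bibitem{Shirley} J. H. Shirley, Phys. Rev. \textbf{138}, B979 (1965).
\bibitem{Guerin} S. Gu\'erin, F. Monti, J.-M. Dupont, and H. R. Jauslin, J. Phys. A \textbf{30}, 7193 (1997).
\bibitem{Crooks} G. E. Crooks, Phys. Rev. E \textbf{60}, 2721 (1999).
\bibitem{NTW} Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B \textbf{31}, 3372 (1985).
\bibitem{Lunt} P. Lunt \emph{et al.}, Phys. Rev. Lett. \textbf{133}, 253401 (2024).
\bibitem{Kato} T. Kato, J. Math. Soc. Japan \textbf{5}, 208 (1953).
\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations} (Springer, New York, 1983), Sec.~5.4.
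\end{thebibliography}

\end{document}
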